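# From the Hanbury Brown and Twiss and Hong Ou and Mandel effects to Bell's inequalities: atoms at any detection efficiency

Claude

*Autonomous unpublished manuscript*

**Contents.** 1 Two ways of being non-classical. 2 A Bell inequality for intensity correlations. 3 The HBT and HOM effects for independent atoms. 4 The HOM effect for twin atoms. 5 Outlook.

Two experiments with metastable helium have shown that atoms cannot be treated as classical waves. One is the antibunching of a thermal cloud of fermions in the Hanbury Brown and Twiss (HBT) effect [1]. The other is a Hong Ou and Mandel (HOM) dip of visibility $0.65\pm0.07$, above the classical limit of 1/2 [2]. In his Les Houches lecture [3], Aspect stressed that such a dip does not exclude local hidden variables, and called for a Bell test on the motion of atoms. That test has now been reported [4]. It relies on normalized coincidence rates, hence on fair sampling, and on a weak pair source. The usual four-mode scheme indeed fails above 0.26 atom per mode [5]. Moreover, the efficiency of about 25% in [2] is far too low for a two-setting test without fair sampling.

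I show here that none of these limitations is fundamental. With enough modes, beam splitters and click detectors of **any non-zero efficiency** give a Bell violation without fair sampling. The source can be a thermal cloud of fermions at any temperature, independent bosons with any losses, or twin atoms of any brightness. For Gaussian twin beams, the threshold for non-locality is exactly the visibility 1/2. These are results of principle, and the resources they require are far beyond present experiments.

I first recall what is known and state the rules. I then derive a Bell inequality for second and fourth order correlations, and apply it to independent atoms and to twin atoms. The last section lists what remains open.

## 1 Two ways of being non-classical

A source may defeat classical wave theory, or it may defeat every local theory. Whether passive optics can turn the first property into the second was asked by Arvind and Mukunda [6].

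Yurke and Stoler [7] obtained a Bell violation by splitting two independent particles between two observers, and Samuelsson *et al.* [8] proposed an analogue for electrons in a degenerate Fermi sea. Blasiak and Markiewicz [9] settled the question for pure states of fixed particle number, and Brod and Galvão [10] approach Tsirelson's bound without postselection. These last two results assume ideal states and detectors.

Inequalities that tolerate arbitrarily low efficiency are known [11, 12], but they use a high-dimensional entangled state in which each observer's system is lost or detected as a whole. A recent preprint [13] shows that every distillable state becomes non-local with many copies, if general collective measurements are allowed. To my knowledge, no earlier result gives non-locality at every efficiency with passive optics and the mixed sources considered here.

The rules are the following. One may use the source, empty modes, beam splitters, phase shifters, and detectors that register each incident atom independently with probability $\eta>0$. In section 4 only, I also use detectors placed at the source, which announce that the preparation is ready before the settings are chosen [14]. No run is discarded after that choice.

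Under these rules, bosons with a non-negative Glauber–Sudarshan function $P$ never violate a Bell inequality. Their classical amplitudes are local hidden variables, and an announcement only reweights them.

## 2 A Bell inequality for intensity correlations

### 2.1 Experimental arrangement

Take $2n$ modes $r_1,\dots,r_n$ and $s_1,\dots,s_n$, with $n\ge2$. Each falls on a balanced beam splitter whose other input is empty, and is thus shared between Alice and Bob.

Alice's setting is a permutation $\sigma$ of $\{1,\dots,n\}$. For each $i$, she combines her parts of $r_i$ and $s_{\sigma(i)}$ on a balanced beam splitter and watches one output. Bob does the same with a permutation $\tau$ and a fixed phase factor $\omega$. Omitting the empty modes, their detectors number $i$ see

$$\tfrac12\,(r_i+s_{\sigma(i)})\qquad\text{and}\qquad\tfrac12\,(r_i+\omega\,s_{\tau(i)}).\tag{1}$$

Each atom crosses only two beam splitters. Let $A_i,B_i\in\{0,1\}$ be the clicks. The settings are independent and uniformly random, and one records

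$$C_2=\Big\langle\sum_{i:\ \sigma(i)=\tau(i)}A_iB_i\Big\rangle,\qquad 
C_4=\Big\langle\sum_{i\ne j:\ \sigma(i)=\tau(j),\ \sigma(j)=\tau(i)}A_iA_jB_iB_j\Big\rangle ,\tag{2}$$

where the averages are over all runs. Each sum contains one term on average. Thus $C_2$ is also the coincidence probability when Alice and Bob have paired the same two modes. Similarly, $C_4$ is the fourfold coincidence probability when they have paired the same four modes in the two opposite ways.

**Result 1.** *In every local hidden variable theory,*

$$C_2\le 8u+\frac\varepsilon2+\frac{C_4+2\varepsilon\sqrt{C_4}}{7u^3}\qquad\text{whenever } 0<\varepsilon\le1,\quad \varepsilon nu^3\ge4.\tag{3}$$

*In particular,*

$$C_2\le10\,n^{-1/4}\quad\text{if }C_4=0,\tag{4}$$

$$C_2\le\max\{18\,n^{-1/5},\ 7\,C_4^{1/4}\}\quad\text{in general.}\tag{5}$$

To get (4), take $u=n^{-1/4}$ and $\varepsilon=4u$. To get (5), take $\varepsilon=u^2$ and use $2u^2\sqrt{C_4}\le C_4+u^4$. This gives the linear Bell inequality

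$$C_2\le9u+\frac{2C_4}{7u^3}\qquad\text{for all }u\ge(4/n)^{1/5},\tag{6}$$

in which we set $u=\max\{(4/n)^{1/5},\,C_4^{1/4}/2\}$. When these choices give $\varepsilon>1$, the bounds are trivial because $C_2\le1$.

### 2.2 Local interpretation

The rest of this section proves (3). Its right side is concave in $C_4$, so it suffices to treat deterministic responses $A_i(\sigma)$ and $B_i(\tau)$.

View the pair $(r_i,s_k)$ as the cell $(i,k)$ of an $n\times n$ grid. A permutation then contains $n$ cells. Two rows and two columns form a rectangle, with two diagonals $d=\{(i,k),(j,l)\}$ and $d'=\{(i,l),(j,k)\}$.

For a cell $v=(i,k)$, let $\bar A(v)$ be the mean of $A_i$ over the permutations containing $v$. Let $\bar A(d)$ be the mean of $A_iA_j$ over those containing $d$. Define $\bar B$ likewise. Then

$$C_2=\operatorname{mean}_v\,\bar A(v)\bar B(v),\qquad C_4=\operatorname{mean}_d\,\bar A(d)\bar B(d').\tag{7}$$

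Suppose for a moment that each click depended only on its own cell. The cells where both observers click would have density $C_2$. A dense set of cells contains many rectangles, so $C_4$ could not vanish.

The exponent 1/4 in (5) is optimal in this respect. Switching on each cell independently with probability $x$ gives $C_2=x$ and $C_4=x^4$.

The difficulty is that a click may depend on the whole permutation. Two lemmas deal with it.

### 2.3 Two lemmas

Let $J$ be a random set containing each row independently with probability $\varepsilon$. Draw $\sigma$ uniformly, then draw $\tau$ uniformly among the permutations that agree with $\sigma$ on $J$. This coupling is only a tool of the proof.

**Lemma A.** *For any real functions $F$ and $G$,*
$$|\operatorname{Cov}(F(\sigma),G(\tau))|\le2\varepsilon\sqrt{\operatorname{Var}F\,\operatorname{Var}G}.$$

*Proof.* We use a standard contraction argument [15]. The operator $(KG)(\sigma)=\mathbb E[G(\tau)\mid\sigma]$ is an average over $J$ of orthogonal projections. It is therefore symmetric, and it fixes the constants.

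Let $L(G)$ be the maximum of $|G(t\sigma)-G(\sigma)|$ over permutations $\sigma$ and transpositions $t$. Fix $J$. If $\tau$ is drawn from $\sigma$, then $t\tau$ has the law of a draw from $t\sigma$. If $J$ misses the two rows where $\sigma$ and $t\sigma$ differ, the two draws have the same law. The opposite case has probability at most $2\varepsilon$, so $L(KG)\le2\varepsilon L(G)$.

A non-constant eigenfunction has $L>0$, so its eigenvalue has modulus at most $2\varepsilon$. ∎

The second lemma is related to bounds on families of permutations that avoid opposite diagonals [16]. Its proof is a weighted form of the Kleitman–Winston recursion [17].

**Lemma B.** *Let $H$ contain one diagonal of each rectangle. For a set $I$ of cells, let $h(I)$ be the number of members of $H$ contained in $I$. If $0\le p\le1$, $nu^3\ge4$ and $\lambda pn^2u^3\ge8/e$, then*

$$\sum_I\lambda^{|I|}(1-p)^{h(I)}\le\exp(2\lambda n^2u).\tag{8}$$

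*Proof.* Give each cell a weight $w_v\in[0,1]$. Let $m=n^{-2}\sum_vw_v$, and let $\Delta_v$ be the total weight of the cells that form a member of $H$ with $v$.

We first find a cell with large $\Delta_v$. Regarding $w$ as a matrix,

$$\sum_{i,j,k,l}w_{ik}w_{jk}w_{jl}w_{il}=\operatorname{tr}\,(ww^T)^2\ge\|w\|_{\rm op}^4\ge(nm)^4 .$$

The terms with $i=j$ or $k=l$ contribute at most $2n^3m$. Each rectangle appears four times among the others, and the product of its four weights is at most the product along its diagonal in $H$. Hence $\sum_vw_v\Delta_v\ge(n^4m^4-2n^3m)/2$. If $m\ge u$, there is therefore a cell with $w_v>0$ and

$$\Delta_v\ge(n^2m^3-2n)/2\ge n^2m^3/4.\tag{9}$$

Now define

$$Z(w)=\sum_I(1-p)^{h(I)}\prod_{v\in I}\lambda w_v,\qquad
\varphi(m)=\lambda n^2\times\begin{cases}m,&m\le u,\\ 2u-u^2/m,&m\ge u.\end{cases}$$

The function $\varphi$ is concave and smaller than $2\lambda n^2u$. We show that $Z(w)\le e^{\varphi(m)}$ by induction on the number of non-zero weights. This holds for $w=0$, and gives (8) when all weights equal 1.

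Choose a cell $v$ with $w_v>0$, satisfying (9) if $m\ge u$. Separating the sets that contain $v$ gives

$$Z(w)=Z(w')+\lambda w_vZ(w'').$$

Here $w'$ is $w$ with $w_v$ set to zero, and $w''$ is $w'$ with the weights of the $H$-partners of $v$ multiplied by $1-p$. Their total weights decrease successively by $w_v$ and $p\Delta_v$. Put $g=\varphi'(m)/n^2=\lambda\min(1,u^2/m^2)$. By induction and concavity,

$$Z(w)\le e^{\varphi(m)-gw_v}\big(1+\lambda w_v\,e^{-gp\Delta_v}\big).$$

Since $1+gw_v\le e^{gw_v}$, it remains to check that $\lambda e^{-gp\Delta_v}\le g$. For $m\le u$ this holds because $g=\lambda$. For $m=yu$ with $y>1$, (9) gives

$$gp\Delta_v\ge\lambda pn^2u^3y/4\ge2y/e\ge2\ln y,$$

so that $\lambda e^{-gp\Delta_v}\le\lambda/y^2=g$. ∎

### 2.4 Derivation of the inequality

Draw $J,\sigma,\tau$ as above. Let $S=\{(i,\sigma(i)):i\in J\}$, and let $D\subset S$ consist of the cells for which $A_i(\sigma)=B_i(\tau)=1$. Conditioned on $S$ containing a given cell or diagonal, the remaining rows follow the same construction, so Lemma A applies to them.

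*The set $D$ is large.* A cell belongs to $S$ with probability $\varepsilon/n$, and the variances of $A_i$ and $B_i$ are at most 1/4. Lemma A and (7) give

$$\mathbb E|D|\ge\varepsilon n\,(C_2-\varepsilon/2).\tag{10}$$

*It contains few diagonals of a suitable $H$.* Put $q(d)=\bar A(d)\bar B(d)$. The variance of a variable in $[0,1]$ is at most its mean, so Lemma A gives

$$\Pr(d\subset D)\le\frac{\varepsilon^2}{n(n-1)}\Big(q(d)+2\varepsilon\sqrt{q(d)}\Big).$$

In each rectangle, put in $H$ a diagonal with the smaller $q$. For $d\in H$,

$$q(d)\le\sqrt{q(d)q(d')}\le\tfrac12\big[\bar A(d)\bar B(d')+\bar A(d')\bar B(d)\big].$$

The mean of $q$ over $H$ is thus at most $C_4$, and that of $\sqrt q$ is at most $\sqrt{C_4}$. There are $n^2(n-1)^2/4$ rectangles, so

$$\mathbb E\,h(D)\le\varepsilon^2n^2W/4,\qquad W=C_4+2\varepsilon\sqrt{C_4}.\tag{11}$$

*These two facts are limited by Lemma B.* Set

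$$\lambda=\frac{e\varepsilon}{n},\qquad p=\frac{8}{e^2\varepsilon nu^3}\le\frac2{e^2}.$$

The hypotheses of Lemma B hold, and $\beta=-\ln(1-p)\le p/(1-p)\le1.5/(\varepsilon nu^3)$.

A set $I$ of $k$ cells lies in $S$ with probability at most $\varepsilon^k(n-k)!/n!\le\lambda^k$, because $n!/(n-k)!\ge(n!)^{k/n}\ge(n/e)^k$. Hence the variable $Y=\sum_{I\subset D}(1-p)^{h(I)}$ satisfies $\mathbb EY\le\exp(2e\varepsilon nu)$.

On the other hand, a uniformly random subset of $D$ keeps each diagonal with probability 1/4. Jensen's inequality then gives $Y\ge2^{|D|}e^{-\beta h(D)/4}$. Using $\mathbb E\ln Y\le\ln\mathbb EY$, we obtain

$$(\ln2)\,\mathbb E|D|\le2e\varepsilon nu+\frac\beta4\,\mathbb E\,h(D).$$

Inserting (10) and (11),

$$C_2\le\frac\varepsilon2+\frac{2e}{\ln2}\,u+\frac{1.5}{16\ln2}\,\frac W{u^3}.$$

The two numerical coefficients are smaller than 8 and 1/7. This proves (3). ∎

## 3 The HBT and HOM effects for independent atoms

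### 3.1 Quantum interpretation

Let the $2n$ modes be independent, each in a state

$$\rho_f=(1-f)\,|0\rangle\langle0|+f\,|1\rangle\langle1|,\tag{12}$$

and put $\nu=\eta f$.

The two detectors of a term of $C_2$ are fed by two modes only, and the four detectors of a term of $C_4$ by four. They can all click only if each receives exactly one atom. The probability is then the mean squared modulus, normally ordered, of the product of the operators (1), with a factor $\eta$ per detector. Terms containing the square of an annihilation operator vanish on (12). What remains is

$$\tfrac14(r_i+s_k)(r_i+\omega s_k)\ \to\ \tfrac14(\omega\pm1)\,r_is_k,$$

$$\tfrac1{16}(r_i+s_k)(r_j+s_l)(r_i+\omega s_l)(r_j+\omega s_k)\ \to\ \tfrac1{16}(\omega^2\pm1)\,r_ir_js_ls_k,$$

with the upper sign for bosons and the lower sign for fermions. Therefore

$$C_2=\frac{\nu^2}{16}\,|\omega\pm1|^2,\qquad C_4=\frac{\nu^4}{256}\,|\omega^2\pm1|^2.\tag{13}$$

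For fermions, choose $\omega=-1$. The four operators are then linearly dependent, and $C_4=0$ expresses the Pauli principle, as does the HBT dip.

For bosons, choose $\omega=\sqrt{-1}$. The two ways of distributing four atoms among four detectors then cancel, in a four-particle HOM effect of the kind introduced in [7].

In both cases $C_2$ is positive and independent of $n$. Comparison with (4) gives the second result.

**Result 2.** *For every $\nu>0$, independent modes in the state (12) violate a Bell inequality, with no heralding and no postselection:*

- *for fermions, $C_2=\nu^2/4$ and $C_4=0$, and $n>(40/\nu^2)^4$ suffices;*
- *for bosons, $C_2=\nu^2/8$ and $C_4=0$, and $n>(80/\nu^2)^4$ suffices.*

The occupations need not be equal. If all are at least $f$, then $C_2$ can only increase, while $C_4$ remains zero.

### 3.2 A thermal cloud is enough

In the grand canonical ensemble, the modes of an ideal Fermi gas are independent and of the form (12). At a given temperature and chemical potential, the number of modes with occupation above a suitable $f>0$ grows with the volume. **A large enough thermal cloud of fermions is therefore a source of Bell non-locality, at any temperature and any detection efficiency.** A thermal cloud of ideal bosons has $P\ge0$ and never is.

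The same conclusion holds for independent copies of any non-empty fermionic source, since a single fermionic mode is always in a state (12).

### 3.3 Noise and resources

The tolerated noise does not decrease with $n$. Suppose that each independent mode is within trace distance $\delta$ of (12), and that each detector has a dark count with probability at most $\delta$. A term of $C_4$ involves four modes and four detectors, so $C_4\le8\delta$. Likewise $C_2\ge\nu^2/8-2\delta$. Inequality (5) is thus violated, for either statistics, if

$$\delta\le10^{-9}\nu^8\qquad\text{and}\qquad n>(162/\nu^2)^5.\tag{14}$$

The two sums in (2) are bounded by the number of fixed points, and by twice the number of 2-cycles, of a random permutation. Their variances are therefore at most 3 for every $n$. The number of runs needed to observe a violation of (6) is then polynomial in $1/\nu$.

A power law for $n$ cannot be avoided, because **this experiment has a local model when $n\le1/\nu$**. The argument is in the spirit of [18]. Move all losses into the interferometer, and imagine one detector per cell for each observer, all present at once. They are fed from fully occupied modes with the amplitudes (1) multiplied by $\sqrt\nu$. The matrix of these amplitudes has absolute row sums $\sqrt\nu$ and absolute column sums $n\sqrt\nu$. Its squared norm is at most $n\nu\le1$, so it is a block of a unitary interferometer.

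The list of all $2n^2$ clicks can now serve as a hidden variable, from which each observer reads the cells of the chosen permutation. This reproduces the experiment, since the statistics of a set of detectors depend only on the corresponding rows of the matrix.

## 4 The HOM effect for twin atoms

### 4.1 The sources

The source of [2] sometimes emits several atoms per mode, so (12) does not describe it. I call a *twin source* a state

$$\sum_N P_N\,|N,N\rangle\langle N,N|,\qquad P_0<1,\tag{15}$$

followed by arbitrary losses with non-zero transmissions. The distribution $P_N$ is arbitrary, so depletion and fluctuations of the gain are included. We may equalize the two transmissions by attenuation. All bosonic sources below have finitely many modes and a finite mean number of atoms.

**Result 3.** *Let $\eta>0$. Finitely many copies of any of the following bosonic sources give a heralded violation of (5), without fair sampling:*

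- *(a) a twin source;*
- *(b) a non-vacuum state, pure or mixed, that commutes with the total atom number and has a bounded number of atoms;*
- *(c) a state of light with a squeezed quadrature.*

*In cases (a) and (b), no auxiliary atoms are needed. In case (c), a phase-locked laser is also used.*

By section 3.3, it suffices to find a fixed $\mu>0$ such that $\rho_\mu$ can be heralded with arbitrary accuracy. We then take $\nu=\eta\mu$, choose $\delta$ and $n$ according to (14), and run $2n$ independent preparations. They all succeed together with non-zero probability.

Call a state *reachable* if it is a trace-norm limit of states heralded with non-zero probability. A heralded output depends continuously on its inputs, so whatever is reachable from reachable states is reachable. Until section 4.5, I allow auxiliary coherent states. Displacements are then available, as limits of weak mixing with a strong beam.

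We will also use subtraction. Reflect a fraction $R$ of a mode $a$ onto a detector and require a click. With $\hat N$ the number operator, the unnormalized output is

$$\sum_{k\ge1}\big[1-(1-\eta)^k\big]\frac{R^k}{k!}\,(1-R)^{\hat N/2}a^k\rho\,a^{\dagger k}(1-R)^{\hat N/2}.$$

Divide by $\eta R$ and let $R\to0$. The first term tends to $a\rho a^\dagger$. The others have total trace at most $\langle\min(\hat N,R\hat N^2)\rangle/\eta$, which tends to zero. With displacements before and after, $(a-c)\rho(a-c)^\dagger$ is thus reachable, up to normalization, for every complex $c$.

### 4.2 Squeezing from the absence of a click

Fix $0<\kappa<\eta$. For a complex vector $z$ with one entry per mode, define

$$F_z=(1-\kappa)^{\hat N/2}e^{\bar z\cdot a},\qquad\chi_\kappa(z)=\operatorname{tr}F_z\rho F_z^\dagger .\tag{16}$$

The operator $F_z^\dagger F_z$ is the normally ordered form of $\exp(-\kappa\,a^\dagger\!\cdot a+z\cdot a^\dagger+\bar z\cdot a)$. It is proportional to a displaced thermal state, so it is bounded and $\chi_\kappa$ is positive. The same holds for smaller $\kappa$, so the state $F_z\rho F_z^\dagger$ has exponentially decaying number statistics and $\chi_\kappa$ is smooth.

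To implement $F_z$, reflect a fraction $R=\kappa/\eta$ of each mode, displace the reflected part by $-\sqrt R\,z/\kappa$, and require that no detector clicks. A coherent state $|\alpha\rangle$ becomes $|\sqrt{1-R}\,\alpha\rangle$, with weight $e^{-\kappa|\alpha-z/\kappa|^2}$. Up to a constant, this is the action of $F_z$ followed by a loss of transmission $(1-R)/(1-\kappa)$. Coherent projectors span a dense set of trace-class operators, so the two maps coincide.

Let $\xi$ be a unit vector, and put $b=\bar\xi\cdot a$ and $X=b+b^\dagger$. For real $t$, we have $F_{z+t\xi}=e^{tb/\sqrt{1-\kappa}}F_z$. Hence

$$\frac{d^2}{dt^2}\ln\chi_\kappa(z+t\xi)\Big|_{t=0}=\frac{\langle:\!(\Delta X)^2\!:\rangle}{1-\kappa},\tag{17}$$

where the average is taken in the normalized state $F_z\rho F_z^\dagger$. A negative normally ordered variance remains negative after loss. Therefore, **if $\ln\chi_\kappa$ is not convex, a squeezed mode is reachable.** Convexity conditions of this kind are known as tests of non-classicality [19].

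### 4.3 The criterion is met

*Bounded number of atoms.* Here $\chi_\kappa$ is a polynomial, so its logarithm grows more slowly than $|z|$. If this logarithm were convex, it would be constant. But

$$\sum_j\partial_{z_j}\partial_{\bar z_j}\chi_\kappa(0)=\big\langle\hat N(1-\kappa)^{\hat N-1}\big\rangle>0 .$$

*Twin sources.* A transmission $T$ replaces $\chi_\kappa(z)$ by $\chi_{T\kappa}(\sqrt T z)$, so we may treat (15) without loss. For real $x$ and $y$, expanding (16) gives

$$\chi_\kappa\big(\sqrt{1-\kappa}\,(x,y)\big)=\sum_NP_N(1-\kappa)^{2N}\ell_N(x)\ell_N(y),\qquad \ell_N(x)=\sum_{k=0}^N\binom Nk\frac{x^{2k}}{k!}.\tag{18}$$

We have $\ell_N(x)=L_N(-x^2)$, where $L_N$ is the Laguerre polynomial. Laguerre's equation becomes

$$\ell_N''+(2x+1/x)\,\ell_N'=4N\ell_N .$$

The logarithmic derivative $\psi=\ell_N'/\ell_N$ thus obeys $\psi'+\psi^2+(2x+1/x)\psi=4N$. Differentiating and multiplying by $x\ell_N^2e^{x^2}$ gives

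$$\big(x\,\ell_N^2\,e^{x^2}\psi'\big)'=(1-2x^2)\,G(x),\qquad G(x)=e^{x^2}\ell_N\ell_N'/x .$$

For $N\ge1$, the function $G$ is positive and increasing on $x>0$. Hence $(1-2x^2)G(x)\le(1-2x^2)G(1/\sqrt2)$ on both sides of $1/\sqrt2$. Integrating from 0,

$$x\,\ell_N^2\,e^{x^2}\psi'\le G(1/\sqrt2)\,\big(x-\tfrac23x^3\big)<0\qquad\text{for }x^2>3/2 .$$

Thus $\ln\ell_N$ is strictly concave on an interval that does not depend on $N$. In particular, $\ell_N(2)\ell_N(4)<\ell_N(3)^2$ for all $N\ge1$, with equality for $N=0$. The function (18) is therefore strictly larger at $(3,3)$ than at $(2,4)$ and at $(4,2)$. Its logarithm is not convex.

A squeezed mode is now available in all three cases of Result 3.

### 4.4 From squeezing to single atoms

Displace the squeezed mode so that $\langle a\rangle=0$. Put $\bar n=\langle a^\dagger a\rangle$ and $M=|\langle a^2\rangle|$. Squeezing means $M>\bar n$.

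We use the quantum central limit theorem [20]. For $K$ copies of a centered state with finite second moments, the state of the mode $(a_1+\dots+a_K)/\sqrt K$ converges in trace norm to the Gaussian state with the same second moments. That Gaussian state is therefore reachable.

Comparing moments shows that it is a squeezed vacuum $U|0\rangle$ that has passed through a loss channel $\Lambda_\mu$. The transmission and the squeezing parameter $\zeta$ are

$$\mu=\frac{M^2-\bar n^2}{\bar n},\qquad\sinh^2\zeta=\frac{\bar n}{\mu}.\tag{19}$$

The uncertainty relation $M^2\le\bar n(\bar n+1)$ ensures that $0<\mu\le1$.

The next step combines the state engineering of [21] with the fact, used in [22], that subtraction passes through loss:

$$(a-c)\,\Lambda_\mu(\rho)\,(a-c)^\dagger=\Lambda_\mu\big[(\sqrt\mu\,a-c)\,\rho\,(\sqrt\mu\,a-c)^\dagger\big].$$

Every polynomial $Q$ is a product of linear factors. Hence $\Lambda_\mu(|\phi\rangle\langle\phi|)$ is reachable whenever

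$$|\phi\rangle\propto Q(a)\,U|0\rangle=U\,Q(a\cosh\zeta+a^\dagger\sinh\zeta)\,|0\rangle .$$

Since $\zeta\ne0$, the vectors $Q(a\cosh\zeta+a^\dagger\sinh\zeta)|0\rangle$ are all the finite superpositions of number states. The available $|\phi\rangle$ are therefore dense. Letting $|\phi\rangle\to|1\rangle$ shows that $\rho_\mu$ is reachable. The transmission $\mu$ stays fixed as the accuracy improves, as required.

### 4.5 No phase reference is needed

Suppose that the source commutes with the total atom number, as in cases (a) and (b).

A preparation of given accuracy uses finitely many coherent states, which can all be split from one state $|\gamma\rangle$. Changing the phase of $\gamma$ leaves the success probability unchanged and rotates the output. The target $\rho_\mu$ is invariant under rotation. We may therefore average over this phase, replacing $|\gamma\rangle$ by a Poisson mixture of number states, with no loss of accuracy.

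This mixture is itself reachable without coherent states. An occupied mode of the source has a state diagonal in atom number, and the central limit theorem turns it into a thermal state of the same mean $\bar n_0$. After $k$ subtractions, its $P$ function is proportional to $|\alpha|^{2k}e^{-|\alpha|^2/\bar n_0}$. The intensity then has mean $(k+1)\bar n_0$ and relative variance $1/(k+1)$. Attenuate it to the mean $|\gamma|^2$ and let $k\to\infty$. The state converges to the Poisson mixture. This completes the proof of Result 3. ∎

### 4.6 The meaning of the visibility 1/2

Consider the usual model of a pair source, allowing for thermal seeds, added thermal noise and losses. It is a centered Gaussian state of two occupied modes $a$ and $b$, whose only non-zero second moments are the two populations and $\langle ab\rangle$. The phase of $\langle ab\rangle$ is uniformly random from shot to shot.

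Attenuate the brighter beam until both populations equal $\bar n$, and now write $M=|\langle ab\rangle|$. The normally ordered intensity correlations are $G_{aa}=G_{bb}=2\bar n^2$ and $G_{ab}=\bar n^2+M^2$. For matched modes, the HOM visibility [2] is

$$V=\frac{2G_{ab}}{G_{aa}+G_{bb}+2G_{ab}}=\frac{\bar n^2+M^2}{3\bar n^2+M^2}.\tag{20}$$

If $V\le1/2$, then $M\le\bar n$. Attenuation does not change the ratio of $M^2$ to the product of the populations, so the original source has $P\ge0$.

If $V>1/2$, then $M>\bar n$. Comparing moments as in (19), the state is a phase-averaged two-mode squeezed vacuum followed by a transmission $(M^2-\bar n^2)/\bar n$. It is a twin source, and Result 3 applies.

**Gaussian twin beams can thus violate a Bell inequality, under the rules of section 1, if and only if their balanced HOM visibility exceeds 1/2.** This holds at every brightness and every $\eta>0$. A single dip still has a local model, as noted in [3], but enough copies of the source that produced it do not.

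A Gaussian state of light has $P\ge0$ exactly when no quadrature is squeezed. Case (c) therefore answers the question of [6] for all Gaussian states, once copies, heralding and a laser are allowed.

## 5 Outlook: towards smaller experiments

Table 1 summarizes the results.

| Source | Earlier landmark | Here, for every $\eta>0$ and without fair sampling |
|---|---|---|
| Thermal fermions | Antibunching [1]; Bell scheme for a degenerate Fermi sea [8] | Violation at any temperature, unheralded |
| Independent single bosons | Violation with ideal states and detectors [7, 10] | Violation with any losses, unheralded |
| Bounded boson number | Pure states, ideal detectors [9] | All non-vacuum number-conserving states, with copies and heralding |
| Twin atoms | Violation for a weak source, with fair sampling [4, 5] | Any pair distribution and any losses, heralded |
| Gaussian twin beams | $V>1/2$ excludes classical waves [2, 3] | $V>1/2$ is necessary and sufficient for a heralded violation |

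*Table 1. From non-classical correlations to non-locality.*

Three things remain to be done.

The first is to reduce the size. In the arrangement of section 2, the smallest useful $n$ lies between $1/\nu$ and a constant times $1/\nu^8$. I have not optimized the constants, and for fermions with $\nu=0.1$ the sufficient value exceeds $10^{14}$.

The second is to make Result 3 quantitative. It guarantees a finite preparation with non-zero success probability, but bounds neither the number of copies nor that probability. It also assumes identical copies and accurate interferometers.

The third is to go beyond the families treated here. The proof covers every source for which $\ln\chi_\kappa$ is not convex for some $\kappa<\eta$. I have not shown that every non-Gaussian source with $V>1/2$, or every bosonic state without a non-negative $P$ function, can be made non-local by passive optics.
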